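\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\gs}{\geqslant}
\newcommand{\ls}{\leqslant}
\newcommand{\fm}{\mathfrak m}
\newcommand{\F}{\mathcal F}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pyr}{\operatorname{pyr}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\HH}[1]{\operatorname{H}^0_{\fm}(#1)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{xmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[The volume formula for the $j$-multiplicity]{A Short Proof of the Volume Formula for the $j$-Multiplicity of Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
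We give a short proof of the theorem of Jeffries and Monta\~no that the $j$-multiplicity of a monomial ideal is the normalized volume of the pyramid over the bounded facets of its Newton polyhedron. The proof uses neither integral closures nor Ehrhart theory. It also applies to affine semigroup rings, normal or not, and to the $\varepsilon$-multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

Achilles and Manaresi \cite{AM} introduced the $j$-multiplicity in order to have a substitute for the Hilbert-Samuel multiplicity when an ideal does not have finite colength. For an ideal $I$ of a Noetherian local ring $(R,\fm)$ of dimension $d\gs 1$, it is the number
\[
j(I)=\lim_{n\to\infty}\frac{(d-1)!}{n^{d-1}}\,\lambda_R\big(\HH{I^n/I^{n+1}}\big)\,.
\]
Here $\lambda_R$ is length and $\HH{M}$ is the submodule of elements of $M$ killed by a power of $\fm$. The limit exists because the lengths eventually agree with a polynomial in $n$ of degree at most $d-1$.

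Now take $R=k[x_1,\dots,x_d]_{\fm}$, where $k$ is any field and $\fm=(x_1,\dots,x_d)$, and let $I$ be generated by monomials. Write $\conv(I)$ for its \emph{Newton polyhedron}, the convex hull of the exponents of all monomials in $I$. Write $\pyr(I)$ for the union of the segments joining the origin to the points of the bounded facets of $\conv(I)$. Jeffries and Monta\~no \cite[Theorem~3.2]{JM} proved the following formula, which for $\fm$-primary ideals goes back to Teissier \cite{Tei}.

\medskip

{\bf Theorem \ref{main}.} {\it For every monomial ideal $I$ of $R$ one has $j(I)=d!\vol(\pyr(I))$.}

\medskip

The proof in \cite{JM} first replaces the powers of $I$ by their integral closures, using the additivity of the $j$-multiplicity. It obtains one inequality from the theorem of McMullen and Stanley on Ehrhart quasi-polynomials, and the other by reducing to a single facet and approximating that facet by rational polytopes. Alilooee, Soprunov, and Validashti \cite[Section~3]{ASV} gave a simple proof when $I$ is a monomial times an $\fm$-primary ideal, starting from Teissier's theorem and a formula of Katz and Validashti \cite{KV}. More recently, Das, Monta\~no, and Sivakumar \cite{DMS} computed the whole multiplicity sequence of a monomial ideal, of which $j(I)$ is one term. Their argument also passes to integral closures, and it relies on mixed Ehrhart functions.

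The proof given here works with the powers of $I$ themselves. Apart from the description of a polyhedron by its facets, it needs only the Noetherian property of the associated graded ring and the dominated convergence theorem. We count the torsion monomials of the first $N$ graded pieces all at once, and decide for almost every $y$ whether the monomial with exponent $\lfloor Ny\rfloor$ is among them. The key observation is Lemma~\ref{descent}: dividing a torsion monomial by powers of a variable lowers its $I$-adic order at a definite rate. This bounds the region to be measured, and it also rules out the unbounded facets.

The other ingredients are familiar. Counting monomials, and distinguishing facets by whether they are parallel to a coordinate axis, are the starting points of \cite{JM}. The normalized facet equations and their minimum are used as in \cite[Section~4]{DMS}. Lemma~\ref{round} is the usual rounding estimate between an integer program and its linear relaxation. Writing a lattice point count as the integral of a step function is classical; see \cite{DM} for an analytic treatment of asymptotic lengths in a similar spirit.

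The second section fixes notation and proves the two lemmas, and the third proves Theorem~\ref{main}. The remaining sections are not needed for that proof. In the fourth we carry the argument over to affine semigroup rings, without the normality assumed in \cite[Theorem~4.1]{JM}. In the fifth we recover the volume formula for the $\varepsilon$-multiplicity, and the sixth contains two examples.

\section{Preliminaries}

Both sides of the formula vanish for the zero ideal and the unit ideal, so we assume that $I=(x^{v_1},\dots,x^{v_\mu})$ is nonzero and proper. The functor $\HH{-}$ commutes with localization at $\fm$, and this localization does not change $\fm$-torsion modules. We may therefore compute in the polynomial ring, which we also call $R$. We write $\NN=\ZZ_{\gs 0}$ and let $e_1,\dots,e_d$ be the standard basis of $\RR^d$. Inequalities between vectors, and their integer parts, are taken coordinatewise.

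The polyhedron $\conv(I)=\conv(v_1,\dots,v_\mu)+\RR^d_{\gs 0}$ lies in the nonnegative orthant and is stable under adding it. Hence each facet inequality $\langle b,y\rangle\gs c$ has $b\gs 0$ and $c\gs 0$, and the facet is bounded exactly when all entries of $b$ are positive. In that case $c>0$, because $0\notin\conv(I)$. The inequalities with $c=0$ hold on the whole orthant. We write the others as $\ell_r(y)\gs 1$ for distinct linear forms $\ell_1,\dots,\ell_w$, call the corresponding facets $\F_1,\dots,\F_w$, and set
\[
\varphi=\min\{\ell_1,\dots,\ell_w\}\,.
\]
For $y\gs 0$ and $t>0$ we then have $y\in t\conv(I)$ if and only if $\varphi(y)\gs t$. Also $y\in\F_r$ if and only if $\varphi(y)=\ell_r(y)=1$, so that
\begin{equation}\label{eq:pyr}
\pyr(I)=\bigcup_{\F_r\text{ bounded}}\{y\gs 0\mid \varphi(y)=\ell_r(y)\ls 1\}\,.
\end{equation}

For $a\in\NN^d$ let $\nu(a)=\max\{n\mid x^a\in I^n\}$ be the \emph{order} of $x^a$. It is nondecreasing in each coordinate of $a$.

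\begin{lem}\label{round}
For all $a\in\NN^d$ one has $\varphi(a)-\mu<\nu(a)\ls\varphi(a)$.
\end{lem}

\begin{proof}
If $x^a\in I^n$ with $n\gs 1$, then $a\in n\conv(I)$; this gives the upper bound. For the lower bound we may assume $\varphi(a)>0$. Then $a\gs\sum_h\alpha_hv_h$ for some real numbers $\alpha_h\gs 0$ with sum $\varphi(a)$. Thus $a\gs\sum_h\lfloor\alpha_h\rfloor v_h$, and $\nu(a)\gs\sum_h\lfloor\alpha_h\rfloor>\varphi(a)-\mu$.
\end{proof}

The associated graded ring $G=\gr_I(R)=\bigoplus_{n\gs0} I^n/I^{n+1}$ has a $k$-basis consisting of the classes $[a]$ of $x^a$ in $I^{\nu(a)}/I^{\nu(a)+1}$, for $a\in\NN^d$. By definition,
\begin{equation}\label{eq:kill}
x_i^t\,[a]=0\quad\Longleftrightarrow\quad\nu(a+te_i)>\nu(a)\,.
\end{equation}
The submodule $\HH{G}$ is $\ZZ^d$-graded, so it is spanned by the $[a]$ that it contains. These are indexed by the set
\[
T=\{a\in\NN^d\mid\text{for each $i$ there is $t\in\NN$ with }\nu(a+te_i)>\nu(a)\}\,.
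\]
Put $T_N=\{a\in T\mid\nu(a)<N\}$. Then $\#T_N=\sum_{n<N}\lambda_R\big(\HH{I^n/I^{n+1}}\big)$, and summing the asymptotic formula that defines $j(I)$ gives
\begin{equation}\label{eq:sum}
j(I)=d!\lim_{N\to\infty}\frac{\#T_N}{N^d}\,.
\end{equation}

\begin{lem}\label{descent}
There is an integer $s\gs 1$ such that
\[
\nu(a-qse_i)\ls\nu(a)-q
\]
whenever $a\in T$, $q\in\NN$, $1\ls i\ls d$, and $a-qse_i\in\NN^d$.
\end{lem}

\begin{proof}
Since $G$ is Noetherian, the ascending chains of ideals $(0:_Gx_i^t)$ stabilize. Choose $s$ so that, for every $i$, an element of $G$ killed by some power of $x_i$ is killed by $x_i^s$. Let $b=a-pse_i$ with $1\ls p\ls q$. For large $t$ we have $\nu(a+te_i)>\nu(a)\gs\nu(b)$. By \eqref{eq:kill}, the class $[b]$ is killed by a power of $x_i$, and hence by $x_i^s$. This says that $\nu(b+se_i)\gs\nu(b)+1$. Now add these inequalities for $p=1,\dots,q$.
\end{proof}

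\section{The $j$-multiplicity of monomial ideals}

\begin{thm}\label{main}
For every monomial ideal $I$ of $R$ one has $j(I)=d!\vol(\pyr(I))$.
\end{thm}

\begin{proof}
Let $f_N$ be the indicator function of $\{y\in\RR^d\mid\lfloor Ny\rfloor\in T_N\}$. This set is a disjoint union of $\#T_N$ cubes of side $1/N$, so \eqref{eq:sum} reads $j(I)=d!\lim_N\int f_N$. By dominated convergence, it suffices to show that the $f_N$ vanish outside a fixed bounded set and converge almost everywhere to the indicator function of $\pyr(I)$.

\subsection*{Step 1:} The supports are uniformly bounded.

Let $a\in T_N$. Lemma~\ref{descent} with $q=\lfloor a_i/s\rfloor$ gives $q\ls\nu(a)<N$, so $a_i<sN$. Hence every $f_N$ vanishes outside $[0,s]^d$.

\subsection*{Step 2:} The pointwise limit.

Fix $y\in\RR^d_{>0}$ lying on none of the hyperplanes $\ell_r=1$ or $\ell_r=\ell_{r'}$ with $r\neq r'$. This discards only a null subset of the orthant. Exactly one of the forms $\ell_r$ attains the minimum $\varphi(y)$; call it $\ell$, and call its facet $\F$. Then $\varphi=\ell$ near $y$.

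Put $a_N=\lfloor Ny\rfloor$. For any fixed $z\in\ZZ^d$ we have $(a_N+z)/N\to y$. So for $N\gg0$ the point $a_N+z$ lies in $\NN^d$, and Lemma~\ref{round} gives
\begin{equation}\label{eq:linear}
\ell(a_N+z)-\mu<\nu(a_N+z)\ls\ell(a_N+z)\,.
\end{equation}
Taking $z=0$ shows that $\nu(a_N)/N\to\ell(y)$ and that $\nu(a_N)\ls\ell(a_N)$. Thus, for fixed $z$ and $N\gg 0$,
\begin{equation}\label{eq:step}
\nu(a_N+z)>\nu(a_N)+\ell(z)-\mu\,.
\end{equation}

If $\F$ is bounded, choose $t\in\NN$ with $t\,\ell(e_i)\gs\mu$ for all $i$. Then \eqref{eq:step} with $z=te_i$ gives $\nu(a_N+te_i)>\nu(a_N)$ for all $i$, so $a_N\in T$ for $N\gg0$.

If $\F$ is unbounded, choose $i$ with $\ell(e_i)=0$. Then \eqref{eq:step} with $z=-\mu se_i$ gives $\nu(a_N-\mu se_i)>\nu(a_N)-\mu$, so $a_N\notin T$ for $N\gg0$ by Lemma~\ref{descent}.

Since $\nu(a_N)/N\to\ell(y)\neq1$, we conclude that for $N\gg0$ one has $f_N(y)=1$ if and only if $\F$ is bounded and $\ell(y)<1$. By \eqref{eq:pyr}, this holds if and only if $y\in\pyr(I)$.
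\end{proof}

\begin{rmk}
Teissier's formula was not used, and it is recovered as a special case. For an $\fm$-primary ideal all the $\F_r$ are bounded, so $\pyr(I)=\{y\gs0\mid\varphi(y)\ls1\}$ is the closure of the complement of $\conv(I)$ in the orthant.
\end{rmk}

\section{Affine semigroup rings}

Let $Q\subset\ZZ^d$ be the monoid generated by nonzero vectors $g_1,\dots,g_l$. Assume that $Q$ generates $\ZZ^d$ as a group and that the cone $\sigma=\sum_i\RR_{\gs0}\,g_i$ contains no line. Let $A$ be the localization of $k[Q]$ at $\fm=(x^{g_1},\dots,x^{g_l})$; it has dimension $d$. For a monomial ideal $I=(x^{v_1},\dots,x^{v_\mu})$ of $A$, set $\conv(I)=\conv(v_1,\dots,v_\mu)+\sigma$ and define $\pyr(I)$ as before. The case $Q=\sigma\cap\ZZ^d$ of the next result is \cite[Theorem~4.1]{JM}.

\begin{thm}\label{toric}
For every monomial ideal $I$ of $A$ one has $j(I)=d!\vol(\pyr(I))$.
\end{thm}

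\begin{proof}
Again assume that $I$ is nonzero and proper. In the definitions of the second section, replace $\NN^d$, $\RR^d_{\gs0}$, $e_i$, and $x_i$ by $Q$, $\sigma$, $g_i$, and $x^{g_i}$. The facet $\F_r$ is bounded exactly when $\ell_r(g_i)>0$ for all $i$, and $\nu(a+b)\gs\nu(a)$ for $a,b\in Q$. Formulas \eqref{eq:pyr}--\eqref{eq:sum}, Lemma~\ref{descent}, and the bound $\nu\ls\varphi$ hold with the same proofs.

The lower bound in Lemma~\ref{round} needs the standard fact that
\[
u+(\sigma\cap\ZZ^d)\subset Q\quad\text{for some }u\in Q\,.
\]
To see this, note that $\sigma\cap\ZZ^d=B+Q$, where $B$ is the finite set of lattice points in $\sum_i[0,1]g_i$. Write each element of $B$ as a difference of two elements of $Q$, and let $u$ be the sum of the subtracted elements.

Now let $a\in\ZZ^d$ with $a-u\in\sigma$, so that $a\in Q$. There are real numbers $\alpha_h\gs0$ with sum $\varphi(a-u)$ such that $a-u-\sum_h\alpha_hv_h\in\sigma$. Then $a-u-\sum_h\lfloor\alpha_h\rfloor v_h$ lies in $\sigma\cap\ZZ^d$, so $a-\sum_h\lfloor\alpha_h\rfloor v_h\in Q$. Therefore
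\begin{equation}\label{eq:toricround}
\nu(a)>\varphi(a-u)-\mu\,.
\end{equation}

Define $f_N$ as in the proof of Theorem~\ref{main}. For Step~1, write $a\in T_N$ as $\sum_ic_ig_i$ with $c_i\in\NN$. Lemma~\ref{descent} with $q=\lfloor c_i/s\rfloor$ gives $c_i<sN$, so the supports of the $f_N$ are uniformly bounded. For Step~2, a point $y\notin\sigma$ has $f_N(y)=0$ for $N\gg0$, and the boundary of $\sigma$ is a null set. So take $y$ in the interior of $\sigma$ and off the same hyperplanes as before. Since $(a_N+z-u)/N\to y$, for $N\gg0$ we have $a_N+z\in Q$, and \eqref{eq:toricround} yields \eqref{eq:linear} with $\mu$ replaced by the integer $\mu+\lceil\ell(u)\rceil$. With this replacement the rest of Step~2 is unchanged.
\end{proof}

\section{The $\varepsilon$-multiplicity}

We return to the polynomial ring. The $\varepsilon$-multiplicity of Ulrich and Validashti \cite{UV} is
\[
\varepsilon(I)=\limsup_{N\to\infty}\frac{d!}{N^d}\,\lambda_R\big(\HH{R/I^N}\big)\,.
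\]
Let $\psi$ be the minimum of those $\ell_r$ for which $\F_r$ is unbounded, with $\psi=\infty$ if there are none, and put
\[
\out(I)=\{y\gs0\mid\varphi(y)<1\ls\psi(y)\}\,.
\]
This region lies in $\pyr(I)$ and is a difference of two rational polyhedra, so its volume is a rational number. The following statement is \cite[Theorem~5.1]{JM}.

\begin{thm}
For a nonzero proper monomial ideal $I$ of $R$, the upper limit defining $\varepsilon(I)$ is a limit, and its value is $d!\vol(\out(I))$.
\end{thm}

\begin{proof}
The monomials in a basis of $\HH{R/I^N}$ are indexed by the set $E_N$ of all $a\in\NN^d$ such that $\nu(a)<N\ls\nu(a+te_i)$ for every $i$ and $t\gg0$. As $t$ grows, $\ell_r(a+te_i)$ is constant if $\ell_r(e_i)=0$ and tends to infinity otherwise. Hence $\min_i\lim_{t\to\infty}\varphi(a+te_i)=\psi(a)$, and Lemma~\ref{round} shows that
\[
\{a\in\NN^d\mid\varphi(a)<N,\ \psi(a)\gs N+\mu\}\subset E_N\subset\{a\in\NN^d\mid\varphi(a)<N+\mu,\ \psi(a)\gs N\}\,.
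\]
Off the hyperplanes $\ell_r=1$, the indicator functions of the sets $\{y\mid\lfloor Ny\rfloor\in E_N\}$ therefore converge to that of $\out(I)$. They vanish outside $[0,s]^d$ because $E_N\subset T_N$. Dominated convergence gives $\#E_N/N^d\to\vol(\out(I))$.
\end{proof}

\section{Examples}

\begin{xmp}
Let $I=(x_1^2x_2,x_2^3)\subset k[x_1,x_2]$, so that $\varphi(a)=\min\{(a_1+a_2)/3,\,a_2\}$. Along a ray in the direction $e_2$ the order tends to infinity. Along a ray in the direction $e_1$ it rises to $a_2$, and it reaches this value exactly when $a_1\gs2a_2$. Thus $T=\{a\in\NN^2\mid a_1<2a_2\}$. The region $\pyr(I)$ is the triangle with vertices $(0,0)$, $(2,1)$, and $(0,3)$, and $j(I)=6$.
\end{xmp}

\begin{xmp}
In general $T$ is not contained in the cone over the bounded facets. Let $I=(x_1^2,x_2^2,x_1x_2x_3^c)\subset k[x_1,x_2,x_3]$ with $c\gs1$. Then $\conv(I)=\{y\gs0\mid y_1+y_2\gs2\}$ has no bounded facet. One has $\nu(a)=\lfloor(a_1+a_2)/2\rfloor$, except when $a_1$ and $a_2$ are odd and $a_3<c$, in which case the order is smaller by one. These exceptional points make up $T$. Hence
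\[
\lambda_R\big(\HH{I^n/I^{n+1}}\big)=c(n+1)\,,
\]
in agreement with $j(I)=0$. The point $(1,1,c-1)\in T$ has order zero, so the constant of Lemma~\ref{descent} must satisfy $s\gs c$. In particular, $s$ cannot be bounded in terms of the Newton polyhedron alone.
\end{xmp}

\end{document}
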